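\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Res[1]{\underset{#1}{\operatorname{Res}}}
\newcommand\BigO[1]{\mathcal{O}\left(#1\right)}
\newcommand\eps{\varepsilon}
\newcommand\cH{\mathcal{H}}
\newcommand\cE{\mathcal{E}}
\newcommand\cV{\mathcal{V}}
\newcommand\bA{\mathbf{A}}
\newcommand\bh{\mathbf{h}}
\newcommand\bk{\mathbf{k}}
\newcommand\bq{\mathbf{q}}

\begin{document}

\title[Shifted convolutions outside a thin set of shifts]{Shifted convolutions of divisor functions of all orders outside a thin set of shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove the conjectured asymptotic formula for $\sum_{n \leq x} d_k(n) d_l(n + h)$, for arbitrary $k$ and $l$ and with a power saving independent of both, for all but $\mathcal{O}(x^{1/3 + \varepsilon})$ shifts $h \leq x$.
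  For $k, l \geq 4$ the classical method stops at the exponent $1/2$, even on the Generalized Riemann Hypothesis.
  We prove a corresponding result for any number of shifts.
  The proofs use the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}

The general additive divisor problem asks for the asymptotic behaviour of
\[ D_{k, l}(x, h) := \sum_{n \leq x} d_k(n) d_l(n + h), \]
where \( k, l \geq 2 \) and \( h \geq 1 \) are integers, and \( d_k(n) \) is the \(n\)-th coefficient of \( \zeta(s)^k \).
To state the expected answer, let \( c_q(n) \) be the Ramanujan sum and put
\[ \rho_{k, q}(\xi) := \Res{s = 1} \, \frac{ \xi^{s - 1} }{ \varphi(q) } \sum_{n = 1}^\infty \frac{ d_k(n) c_q(n) }{ n^s }. \]
It is conjectured (see for instance \cite{CG01}) that the difference
\[ E_{k, l}(x, h) := D_{k, l}(x, h) - \int_0^x \sum_{q = 1}^\infty c_q(h) \rho_{k, q}(\xi) \rho_{l, q}(\xi + h) \, d\xi \]
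is smaller than \(x\) by a power of \(x\).

For an individual shift this is known only when one of the two orders is \(2\).
The case \( k = l = 2 \) is treated in depth by Motohashi \cite{Mot94}.
Drappeau \cite{Dra17} obtained a power saving for \( l = 2 \) and every \(k\), and Topacogullari \cite{Top18} improved the error term, for \( k \geq 4 \) and in a wide range of shifts, to
\[ \BigO{ x^{ 1 - \frac4{15k - 9} + \eps } + x^{ \frac{56}{57} + \eps } }. \]
For \( k, l \geq 3 \) and fixed \(h\), Walsh \cite{Wal26} has recently established the leading term of the conjecture, saving a small power of \( \log x \).

More is known when \(h\) runs over an interval of length \(H\).
Baier, Browning, Marasingha and Zhao \cite{BBMZ12} proved a power saving for almost all \(h\) when \( k = l = 3 \) and \( H \geq x^{1/3 + \eps} \).
For general orders, Matom\"aki, Radziwi{\l}{\l} and Tao saved any power of \( \log x \) for almost all \(h\) when \( H \geq x^{8/33 + \eps} \) \cite{MRT19a}, and found the leading term for almost all \(h\) when \(H\) is a large power of \( \log x \) \cite{MRT19b}.
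These results leave room for a great many exceptional shifts up to \(x\).

The classical way to bound the total number of exceptions is due to Hardy and Littlewood \cite{HL24}, and combines Parseval's identity with a pointwise bound on the minor arcs.
For \( d_3(n) \) the bound \( x^{2/3 + \eps} \) is available, which leads to \( x^{1/3 + \eps} \) exceptions.
For \( k, l \geq 4 \), however, one has only \( x^{3/4 + \eps} \), even on the Generalized Riemann Hypothesis (GRH), and this leads to \( x^{1/2 + \eps} \) exceptions.
The same square-root barrier is familiar from Goldbach's problem (see \cite{HL24}, and \cite{LL26} for recent work).
Our first theorem passes it for divisor functions of all orders.

Throughout, \( \omega := \frac1{100} \).
If GRH is assumed, everything below also holds with \( \omega := \frac15 \).

\begin{thm} \label{thm: main}
  Let \( k, l \geq 2 \), and let \( \cH \) be any set of integers in \( [1, x] \).
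  Then
  \[ \sum_{h \in \cH} | E_{k, l}(x, h) | \ll x^{\frac76 + \eps} |\cH|^\frac12 + x^{1 - \frac\omega2 + \eps} |\cH|. \]
  In particular, for \( 0 < \delta < \frac\omega2 \) we have \( | E_{k, l}(x, h) | \leq x^{1 - \delta} \) for all but
  \[ \BigO{ x^{\frac13 + 2\delta + \eps} } \]
  positive integers \( h \leq x \).
  The implied constants depend at most on \(k\), \(l\), \(\delta\) and \(\eps\).
\end{thm}

Thus the conjecture holds, with all its lower order terms and a power saving independent of \(k\) and \(l\), for almost all members of every set of \( x^{1/3 + \eps} \) shifts.
No structure is required of the set.

The method also applies to several shifts.
Let \( \bk = (k_0, \ldots, k_r) \) and \( \bh = (h_0, \ldots, h_r) \), with \( h_0 = 0 \) and with \( h_1, \ldots, h_r \) distinct positive integers.
The expected main term is now
\[ M_\bk(x, \bh) := \int_0^x \sum_{q_0, \ldots, q_r \geq 1} C(\bq; \bh) \prod_{j = 0}^r \rho_{k_j, q_j}(\xi + h_j) \, d\xi, \]
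where \( C(\bq; \bh) \) is the mean value of the periodic function \( n \mapsto \prod_j c_{q_j}(n + h_j) \).
We will see that the series converges absolutely.
For \( r = 1 \) it is the series given above.

\begin{thm} \label{thm: several shifts}
  Let \( r \geq 1 \), \( k_0, \ldots, k_r \geq 2 \) and \( 0 < \delta \leq 5^{-r} \omega \).
  For every \(x\) there are sets \( \cE_1, \cE_2(h_1), \ldots, \cE_r(h_1, \ldots, h_{r - 1}) \), each with \( \mathcal{O}( x^{1/3 + 5^r \delta} ) \) elements, such that
  \[ \sum_{n \leq x} d_{k_0}(n) d_{k_1}(n + h_1) \cdots d_{k_r}(n + h_r) = M_\bk(x, \bh) + \BigO{ x^{1 - \delta + \eps} } \]
  whenever \( 1 \leq h_j \leq x \) and \( h_j \notin \cE_j(h_1, \ldots, h_{j - 1}) \) for \( 1 \leq j \leq r \).
  The implied constants depend at most on \( \bk \), \(\delta\) and \(\eps\).
\end{thm}

The only input which is not classical is the zero-free half-plane \( \Re s > \frac78 \) for Dirichlet \(L\)-functions \cite{OAI26}, quoted as Theorem \ref{thm: zero-free} below.
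A proof of GRH has been announced by Alp\"oge (see \cite{Liu26} for a written account), but we need it only for the larger value of \(\omega\).
We stress that our theorems say nothing about a prescribed shift such as \( h = 1 \), for which a power saving remains open when \( k, l \geq 3 \).

Here is an outline of the argument.
Once an approximant has been subtracted from \( d_l(n) \), the circle method reduces Theorem \ref{thm: main} to an estimate for
\[ \int_0^1 | S(\theta) T(\theta) | K(\theta)^\frac12 \, d\theta, \qquad K(\theta) := \bigg| \frac1{|\cH|} \sum_{h \in \cH} \pm e(h \theta) \bigg|^2, \]
where \(S\) and \(T\) are the exponential sums of the two factors.
We know essentially nothing about where \(K\) is large.
The decisive case is that of a bilinear sum \( S(\theta) = \sum_{a \asymp A} \alpha(a) G(a \theta) \).
A plain application of the Cauchy--Schwarz inequality in \(a\) loses a factor \(A\).
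Averaging \(K\) over the \(a\) preimages of a point under \( \theta \mapsto a \theta \) wins this factor back, but in general no more, so that one is left with the trivial bound.

We therefore insert into the inequality a weight built from \(K\) itself.
With
\[ \Phi(\xi) := \sum_{a \asymp A} \frac1a \sum_{j \bmod a} K\left( \frac{\xi + j}a \right) \quad \text{and} \quad \Psi(\theta) := \sum_{a \asymp A} \Phi(a \theta), \]
the integral of \( |S|^2 K / \Psi \) is bounded at once by Parseval's identity, and it remains to estimate the integral of \( |T|^2 \Psi \).
The point is that the non-zero frequencies of \(\Psi\) come in arithmetic progressions \( \{ am : a \asymp A \} \), whatever the set \( \cH \) may be.
Their contribution is thus a variance of \( d_l(n) \) in arithmetic progressions, which can be handled by zero-density estimates.
The zero frequency is acceptable as soon as \( |\cH| \) exceeds \(A\) by a small power of \(x\).

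The weighted inequality is a form of Schur's test.
Passing from a frequency \(\theta\) to its dilates \( a \theta \) and back is reminiscent of the work on local Fourier uniformity in \cite{MRT20}.
For shifts in an interval, the use of a bilinear variable shorter than the interval, and with it the exponent \( \frac13 \), goes back to Mikawa \cite{Mik91}.
In our proof this exponent comes from products of three factors of size \( x^{1/3} \), a configuration which also needs special care in \cite{Top18}.

\section{Proof of Theorems \ref{thm: main} and \ref{thm: several shifts}}

We put \( \Theta := \frac78 \), or \( \Theta := \frac12 \) if GRH is assumed, so that in both cases
\begin{equation} \label{eqn: Theta and omega}
  \Theta + 2\omega \leq 1.
\end{equation}
We take \(x\) to be large.
The value of \(\eps\) may change from line to line, and \( \eta > 0 \) is a fixed number, so small that factors \( x^{ \mathcal{O}(\eta) } \) can be absorbed into \( x^\eps \).
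We write \( \| \cdot \| \) for the distance to the nearest integer, and a star on a sum restricts it to reduced residue classes.

As we will check in Section \ref{subsection: main term},
\begin{equation} \label{eqn: shape of rho}
  \rho_{k, q}(\xi) = \sum_{0 \leq j < k} \gamma_{k, q, j} (\log \xi)^j \quad \text{with} \quad \gamma_{k, q, j} \ll q^{-1 + \eps}.
\end{equation}
For \( 1 \leq Q \leq x^\omega \) we approximate \( d_l(n) \) by the truncated Ramanujan expansion
\[ d_{l, Q}(n) := \sum_{q \leq Q} c_q(n) \rho_{l, q}(n). \]
Since \( | c_q(n) | \leq (q, n) \), we have \( d_{l, Q}(n) \ll x^\eps \) for \( 1 \leq n \leq 8x \).

Fix a smooth function \( w \geq 0 \), supported in \( [\frac12, 2] \), with \( \sum_{j \in \mathbb{Z}} w(\xi / 2^j) = 1 \) for \( \xi > 0 \).
Let \( W(\xi) \) be the sum of \( w(\xi / X) \) over the powers of two \(X\) with \( x / (2Q) \leq X \leq 4x \).
Then \(W\) is supported in \( [ x / (4Q), 8x ] \) and equals \(1\) on \( [ x / Q, 2x ] \).
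We set
\[ F(n) := W(n) \big( d_l(n) - d_{l, Q}(n) \big), \]
and, for \( y \leq 8x \),
\[ S_y(\theta) := \sum_{n \leq y} d_k(n) e(n \theta), \qquad T(\theta) := \sum_n F(n) e(n \theta). \]
By Parseval's identity, both sums have mean square \( \mathcal{O}( x^{1 + \eps} ) \).

By a \emph{kernel} we mean a non-zero trigonometric polynomial
\[ K(\theta) = \sum_{ |g| \leq x } \kappa(g) e(g \theta) \quad \text{with} \quad K \geq 0 \quad \text{and} \quad \sum_g | \kappa(g) | \leq 1. \]
Note that \( K \leq 1 \) and \( \kappa(0) > 0 \).
We will show that, uniformly for all kernels,
\begin{align}
  \int_0^1 | S_y T | K^\frac12 \, d\theta &\ll x^{1 + \eps} \left( x^\frac13 \kappa(0) + \frac1Q \right)^\frac12, \label{eqn: key estimate} \\
  \int_0^1 |T|^2 K \, d\theta &\ll x^{1 + \eps} \left( x^\frac13 \kappa(0) + \frac1Q \right)^\frac12. \label{eqn: key estimate, diagonal}
\end{align}
We will also show that, for distinct \( h_1, \ldots, h_r \in [1, x] \) and for \( Q_1, \ldots, Q_r \geq 1 \) with \( Q_1 \cdots Q_r \leq x^\omega \),
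\begin{equation} \label{eqn: main term}
  \sum_{n \leq x} d_{k_0}(n) \prod_{j = 1}^r d_{k_j, Q_j}(n + h_j) = M_\bk(x, \bh) + \BigO{ \frac{ x^{1 + \eps} }{ \min_j Q_j^{1/2} } }.
\end{equation}

Let us deduce the theorems from these three statements.
For Theorem \ref{thm: main} we take \( Q = x^\omega \).
The terms with \( n + h < x / Q \) can be estimated trivially, so \eqref{eqn: main term} gives
\[ E_{k, l}(x, h) = \sum_{n \leq x} d_k(n) F(n + h) + \BigO{ x^{1 - \frac\omega2 + \eps} }. \]
If \( \cH \) is non-empty and \( | \epsilon_h | = 1 \), then
\begin{equation} \label{eqn: kernel of a set}
  K(\theta) := \bigg| \frac1{|\cH|} \sum_{h \in \cH} \epsilon_h e(-h \theta) \bigg|^2
\end{equation}
is a kernel with \( \kappa(0) = 1 / |\cH| \).
For a suitable choice of the \( \epsilon_h \),
\[ \sum_{h \in \cH} \bigg| \sum_{n \leq x} d_k(n) F(n + h) \bigg| = \int_0^1 \overline{ S_x(\theta) } T(\theta) \sum_{h \in \cH} \epsilon_h e(-h \theta) \, d\theta \leq |\cH| \int_0^1 | S_x T | K^\frac12 \, d\theta, \]
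and \eqref{eqn: key estimate} yields the first assertion.
The second follows on taking for \( \cH \) the set of exceptions.

We turn to Theorem \ref{thm: several shifts}.
Using \eqref{eqn: kernel of a set} in the same way, followed by the Cauchy--Schwarz inequality and \eqref{eqn: key estimate, diagonal}, we find for any sequence \( b(n) \ll x^\eps \) that
\begin{equation} \label{eqn: arbitrary sequence}
  \frac1{|\cH|} \sum_{h \in \cH} \bigg| \sum_{n \leq x} b(n) F(n + h) \bigg| \ll \frac{ x^{1 + \eps} }{ Q^{1/4} } \quad \text{if} \quad |\cH| \geq x^\frac13 Q.
\end{equation}
Choose \( Q_j := x^{ 4 \cdot 5^{r - j} \delta } \) for \( 1 \leq j \leq r \), so that
\[ Q_1 \cdots Q_r \leq x^\omega \quad \text{and} \quad Q_{j + 1} \cdots Q_r = x^{-\delta} Q_j^{1/4}. \]
Let \( F_j \) be the function \(F\) formed with \( k_j \) and \( Q_j \), and put \( b_j(n) := \prod_{0 \leq i < j} d_{k_i}(n + h_i) \).
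We replace the divisor functions by their approximants one at a time, starting with the last.
By \eqref{eqn: main term}, the sum in the theorem then equals
\[ M_\bk(x, \bh) + \sum_{j = 1}^r R_j + \BigO{ x^{1 - \delta + \eps} }, \qquad R_j := \sum_{n \leq x} b_j(n) F_j(n + h_j) \prod_{i > j} d_{k_i, Q_i}(n + h_i), \]
provided that the shifts are distinct.

In \( R_j \) we open the Ramanujan sums and remove the factors \( \rho_{k_i, q_i}(n + h_i) \) by partial summation, using \eqref{eqn: shape of rho}.
Detecting the resulting cut-off in \(n\) by a Fourier integral, we get \( R_j \ll x^\eps R_j^\ast(h_j) \), where
\begin{multline*}
  R_j^\ast(h) := \sum_{ \substack{ q_i \leq Q_i \\ (i > j) } } \; \sideset{}{^\ast}\sum_{ \substack{ a_i \bmod q_i \\ (i > j) } } \frac1{ q_{j + 1} \cdots q_r } \\
    \cdot \int_0^1 \bigg| \sum_{n \leq x} b_j(n) \, e\bigg( n \alpha + n \sum_{i > j} \frac{a_i}{q_i} \bigg) F_j(n + h) \bigg| \min\left\{ x, \frac1{ \| \alpha \| } \right\} d\alpha.
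\end{multline*}
The function \( R_j^\ast \) depends on \( h_1, \ldots, h_{j - 1} \), but not on the later shifts.
By \eqref{eqn: arbitrary sequence}, its average over any set of \( \lceil x^{1/3} Q_j \rceil \) integers in \( [1, x] \) is
\[ \ll x^{1 + \eps} Q_j^{-1/4} Q_{j + 1} \cdots Q_r = x^{1 - \delta + \eps}. \]
Let \( \cE_j \) consist of \( h_1, \ldots, h_{j - 1} \) and of the \( \lceil x^{1/3} Q_j \rceil \) integers \( h \in [1, x] \) at which \( R_j^\ast \) is largest.
Then \( R_j \ll x^{1 - \delta + \eps} \) for \( h_j \notin \cE_j \), and Theorem \ref{thm: several shifts} follows.

\subsection{Splitting the circle and the divisor function}

Let \( \mathfrak{M} \subset \mathbb{R} / \mathbb{Z} \) be the union of the disjoint arcs
\[ \left| \theta - \frac aq \right| \leq Q x^{\eta - 1}, \qquad q \leq Q, \quad (a, q) = 1, \]
and let \( \mathfrak{m} \) be its complement.
Define
\[ U(\theta) := \sum_n W(n) d_l(n) e(n \theta) \quad \text{and} \quad I_q(\beta) := \int_0^\infty W(\xi) \rho_{l, q}(\xi) e(\beta \xi) \, d\xi. \]
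Repeated integration by parts shows that
\begin{equation} \label{eqn: decay of I}
  I_q(\beta) \ll_\nu x^{1 + \eps} \left( 1 + \frac{ |\beta| x }Q \right)^{-\nu} \quad \text{for all} \quad \nu \geq 0.
\end{equation}
By Poisson summation, \( U(\theta) - T(\theta) \) is the sum of \( I_q( \theta - a/q ) \) over all reduced fractions \( a/q \in \mathbb{Q} \) with \( q \leq Q \).
Hence
\begin{equation} \label{eqn: T on the arcs}
  T(\theta) = \begin{cases} U(\theta) - I_q(\theta - a/q) + \mathcal{O}( x^{-10} ) & \text{on the arc of } \mathfrak{M} \text{ around } a/q, \\ U(\theta) + \mathcal{O}( x^{-10} ) & \text{on } \mathfrak{m}. \end{cases}
\end{equation}

Next we open \( d_k(n) \), and write \( S_y \) as a sum of \( \mathcal{O}( (\log x)^k ) \) pieces
\[ S_\bA(\theta) := \sum_{ \substack{ A_i \leq a_i < 2 A_i \\ a_1 \cdots a_k \leq y } } e( a_1 \cdots a_k \theta ), \]
where \( A_1, \ldots, A_k \geq 1 \) are powers of two with \( N := A_1 \cdots A_k \leq 8x \).
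The following lemma collects the three estimates on which the paper rests.

\begin{lemma} \label{lemma: main lemma}
  We have
  \begin{equation} \label{eqn: first estimate}
    \int_\mathfrak{M} |T|^2 \, d\theta \ll \frac{ x^{1 + \eps} }Q.
  \end{equation}
  Let \(K\) be a kernel.
  If \( A_i \geq N^{1/3} \) for some \(i\), then
  \begin{equation} \label{eqn: second estimate}
    \int_\mathfrak{m} | S_\bA |^2 K \, d\theta \ll x^{1 + \eps} \left( x^\frac13 \kappa(0) + \frac1Q \right).
  \end{equation}
  If the product of some of the \( A_i \) lies in \( [ N^{1/5}, N^{1/3} ] \), then
  \begin{equation} \label{eqn: third estimate}
    \int_\mathfrak{m} | S_\bA T | K^\frac12 \, d\theta \ll x^{1 + \eps} \left( x^\frac13 \kappa(0) + \frac1Q \right)^\frac12.
  \end{equation}
\end{lemma}

These estimates are proved in Sections \ref{section: first estimate}, \ref{section: second estimate} and \ref{section: third estimate}.
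The first two follow along standard lines, and the weighted inequality described in the introduction is used for the third.

One of the two conditions in the lemma is always met.
To see this, we may assume \( N > 1 \) and write \( A_i = N^{\alpha_i} \).
If neither condition holds, then no subsum of the \( \alpha_i \) lies in \( [\frac15, \frac13] \), and every \( \alpha_i \) is less than \( \frac15 \).
Call \( \alpha_i \) small if \( \alpha_i \leq \frac2{15} \), and large otherwise.
Adding a small exponent to a subsum below \( \frac15 \) gives a subsum below \( \frac13 \), and hence again one below \( \frac15 \).
So all the small exponents, together with at most one large one, add up to less than \( \frac15 \).
As \( \sum_i \alpha_i = 1 \), there must be at least six large exponents.
But any two of these add up to more than \( \frac4{15} \), hence to more than \( \frac13 \), and three disjoint pairs give a contradiction.

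We can now prove \eqref{eqn: key estimate}.
On \( \mathfrak{M} \) we use \( K \leq 1 \), the Cauchy--Schwarz inequality and \eqref{eqn: first estimate}.
On \( \mathfrak{m} \) we treat each piece \( S_\bA \) either by \eqref{eqn: third estimate}, or by the Cauchy--Schwarz inequality and \eqref{eqn: second estimate}.

For \eqref{eqn: key estimate, diagonal}, we note that by \eqref{eqn: T on the arcs},
\[ \int_0^1 |T|^2 K \, d\theta \leq \int_\mathfrak{M} |T|^2 \, d\theta + \int_0^1 | U T | K^\frac12 \, d\theta + \mathcal{O}(1). \]
Taking \( k = l \), we have \( U = -\int W'(y) S_y \, dy \) with \( \int | W'(y) | \, dy \ll 1 \).
Thus \eqref{eqn: key estimate, diagonal} follows from \eqref{eqn: first estimate} and \eqref{eqn: key estimate}.

\subsection{The main term} \label{subsection: main term}

Let \( (a, q) = 1 \).
Write \( q' := (n, q) \), \( q = q' q'' \) and \( n = q' m \).
Then \( (m, q'') = 1 \), and
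\begin{equation} \label{eqn: characters}
  e\left( \frac{an}q \right) = \frac1{ \varphi(q'') } \sum_{ \chi \bmod q'' } \tau( \overline\chi ) \chi(a) \chi(m),
\end{equation}
where the Gauss sums satisfy \( | \tau( \overline\chi ) |^2 \leq q'' \).
This leads to the Dirichlet series
\begin{align*}
  Z(s; \chi, q') &:= \sum_{m = 1}^\infty \frac{ d_k(q' m) \chi(m) }{ (q' m)^s } \\
    &\phantom{:}= \frac{ L(s, \chi)^k }{ (q')^s } \prod_{ p^\nu \| q' } \left( 1 - \frac{ \chi(p) }{ p^s } \right)^k \sum_{j = 0}^\infty \frac{ d_k( p^{\nu + j} ) \chi( p^j ) }{ p^{js} }.
\end{align*}
Since \( d_k( p^{\nu + j} ) \leq d_k( p^\nu ) d_k( p^j ) \), we have
\begin{equation} \label{eqn: bound for Z}
  Z(s; \chi, q') \ll q^\eps (q')^{ -\Re s } | L(s, \chi) |^k \quad \text{for} \quad \Re s \geq \tfrac12.
\end{equation}
Only the principal character \( \chi_0 \bmod q'' \) gives a pole.
The polar part of \( \sum_n d_k(n) e(an/q) n^{-s} \) at \( s = 1 \) is therefore independent of \(a\), and averaging over \(a\) shows that
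\begin{equation} \label{eqn: formula for rho}
  \rho_{k, q}(\xi) = \sum_{q' q'' = q} \frac{ \mu(q'') }{ \varphi(q'') } \, \Res{s = 1} \, Z(s; \chi_0, q') \xi^{s - 1}.
\end{equation}
Cauchy's formula on the circle \( | s - 1 | = \eps \) now gives \eqref{eqn: shape of rho}.

We bound the \(L\)-functions by means of the following result of \cite{OAI26}.

\begin{thm} \label{thm: zero-free}
  No Dirichlet \(L\)-function has a zero with \( \Re s > \frac78 \).
\end{thm}

We combine it with a local form of a well-known argument of Littlewood (compare \cite[\S 14.2]{Tit86}).

\begin{lemma} \label{lemma: Littlewood}
  Let \(\chi\) be a character modulo \(q\), let \( u \in \mathbb{R} \) and \( \frac12 \leq \sigma_0 \leq \frac78 \).
  Suppose that \( L(s, \chi) \neq 0 \) for \( \Re s > \sigma_0 \), \( | \Im s - u | \leq 2 \).
  Then
  \[ L(\sigma + iu, \chi) \ll_\eps \big( q (2 + |u|) \big)^\eps \quad \text{for} \quad \sigma_0 + \eps \leq \sigma \leq 2, \quad | \sigma + iu - 1 | \geq \tfrac1{20}. \]
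\end{lemma}

\begin{proof}
  Let \( f(s) \) be \( L(s, \chi) \), multiplied by \( (s - 1) / s \) if \(\chi\) is principal, and consider discs centred at \( 2 + iu \).
  In the open disc of radius \( 2 - \sigma_0 \), the function \(f\) is holomorphic, free of zeros and \( \mathcal{O}( q (2 + |u|) ) \).
  On the disc of radius \( \frac12 \) we have \( \log f \ll 1 \).
  The Borel--Carath\'eodory theorem gives \( \log f \ll_\eps \log( q (2 + |u|) ) \) on the disc of radius \( 2 - \sigma_0 - \frac\eps2 \).
  By the three circles theorem, \( \log f \ll_\eps ( \log( q (2 + |u|) ) )^c \) on the disc of radius \( 2 - \sigma_0 - \eps \), for some \( c = c(\eps) < 1 \).
\end{proof}

We apply Perron's formula, truncated at height \(x\), to each \( Z(s; \chi, q') \), and move the contour to \( \Re s = \Theta + \eps \).
By \eqref{eqn: characters}--\eqref{eqn: formula for rho} and Lemma \ref{lemma: Littlewood},
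\begin{equation} \label{eqn: twisted sum}
  \sum_{n \leq y} d_k(n) e\left( \frac{an}q \right) = \int_0^y \rho_{k, q}(\xi) \, d\xi + \BigO{ q^\frac12 x^{\Theta + \eps} } \quad \text{for} \quad q \leq x, \quad 0 \leq y \leq x.
\end{equation}

Now open the Ramanujan sums on the left of \eqref{eqn: main term}, which becomes
\[ \sum_{ \substack{ q_j \leq Q_j \\ (j \geq 1) } } \; \sideset{}{^\ast}\sum_{ \substack{ a_j \bmod q_j \\ (j \geq 1) } } e\bigg( \sum_{j = 1}^r \frac{a_j h_j}{q_j} \bigg) \sum_{n \leq x} d_{k_0}(n) \, e\bigg( n \sum_{j = 1}^r \frac{a_j}{q_j} \bigg) \prod_{j = 1}^r \rho_{k_j, q_j}(n + h_j). \]
Let \( q_0 \leq x^\omega \) be the reduced denominator of \( \sum_j a_j / q_j \), and evaluate the sum over \(n\) by \eqref{eqn: twisted sum} and partial summation.
In view of \eqref{eqn: shape of rho} and \eqref{eqn: Theta and omega}, the errors add up to
\[ \ll ( Q_1 \cdots Q_r )^\frac32 x^{\Theta + \eps} \ll x^{1 - \frac\omega2 + \eps}, \]
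which is acceptable.
The sum of \( e( \sum_j a_j h_j / q_j ) \) over those \( a_1, \ldots, a_r \) which lead to a given \( q_0 \) is exactly \( C(\bq; \bh) \).
So we obtain \( M_\bk(x, \bh) \), except that the series is restricted to \( q_j \leq Q_j \) for \( j \geq 1 \).
By \eqref{eqn: shape of rho}, both \eqref{eqn: main term} and the absolute convergence of the series will follow from
\begin{equation} \label{eqn: singular series}
  \sum_{q_0, \ldots, q_r \geq 1} \frac{ | C(\bq; \bh) | }{ q_0 \cdots q_r } \operatorname{lcm}(q_0, \ldots, q_r)^\frac23 \ll x^\eps.
\end{equation}

By the Chinese remainder theorem, this sum is an Euler product.
Let \( q_j = p^{\nu_j} \) with \( \nu := \max_j \nu_j \geq 1 \).
The mean value of \( | c_{p^\nu}(n) | \) is at most \(2\), so that
\[ | C(\bq; \bh) | \leq 2 p^{-\nu} q_0 \cdots q_r, \]
and every Euler factor is \( \mathcal{O}(1) \).
Now suppose that \(p\) does not divide \( \Delta := \prod_{i < j} (h_i - h_j) \).
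We have \( C(\bq; \bh) = 0 \) unless the maximum \(\nu\) is attained at least twice.
Since \( c_{p^\nu}(n) \) is supported on multiples of \( p^{\nu - 1} \), and since \(p\) divides at most one of the numbers \( n + h_j \), we must also have \( \nu = 1 \), and then \( C(\bq; \bh) \ll 1 \).
The Euler factor at such a prime is therefore \( 1 + \mathcal{O}( p^{-4/3} ) \).
As \( 0 < |\Delta| \leq x^{ \mathcal{O}(1) } \), this proves \eqref{eqn: singular series}.

\section{Proof of \eqref{eqn: first estimate}} \label{section: first estimate}

We will estimate the mean square of \(U\) near the fractions with a given denominator.
Large denominators have to be allowed, as they will occur in Section \ref{section: third estimate}.
Put
\[ \cV(z) := x^\frac34 z^\frac3{10} + z^\frac65, \]
or \( \cV(z) := z \) if GRH is assumed.
The number \(\omega\) has been chosen so that, in both cases,
\begin{equation} \label{eqn: choice of omega}
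  \cV\big( x^\frac45 \big) \ll x^{1 - \omega}.
\end{equation}

\begin{lemma} \label{lemma: variance}
  For \( q, Y \geq 1 \) with \( qY \leq x^2 \), we have
  \[ \sideset{}{^\ast}\sum_{a \bmod q} \int_{ |\beta| \leq Y / x } \left| U\left( \frac aq + \beta \right) - I_q(\beta) \right|^2 d\beta \ll x^\eps \cV(qY). \]
\end{lemma}

By \eqref{eqn: T on the arcs}, the lemma with \( Y = Q x^\eta \) bounds the left side of \eqref{eqn: first estimate} by \( x^\eps Q \cV( Q^2 ) \).
This is \( \mathcal{O}( x^{1 + \eps} / Q ) \) for \( Q \leq x^\omega \), so it remains to prove the lemma.

\subsection{Passage to Dirichlet polynomials}

It is enough to treat a single summand \( w(\xi / X) \) of \( W(\xi) \), where \( 1 \leq X \leq 4x \).
We form \( Z(s; \chi, q') \) with \(l\) in place of \(k\), and define a complex measure on \( [ X/2, 2X ] \) by
\[ \lambda_{\chi, q'} := w\left( \frac\xi X \right) \bigg( \sum_m d_l(q' m) \chi(m) \delta_{q' m} - \Res{s = 1} \, Z(s; \chi, q') \xi^{s - 1} \, d\xi \bigg), \]
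where \( \delta_n \) is the unit mass at \(n\).
We insert \eqref{eqn: characters} and \eqref{eqn: formula for rho}, apply the Cauchy--Schwarz inequality to the sum over \( q' \), and sum over \(a\) by orthogonality.
Since \( \varphi(q) q'' / \varphi(q'')^2 \ll q^\eps q' \), the quantity to be estimated is
\begin{equation} \label{eqn: after orthogonality}
  \ll x^\eps \sum_{q' q'' = q} q' \sum_{ \chi \bmod q'' } \int_{ |\beta| \leq Y / x } \left| \int e(\beta \xi) \, d\lambda_{\chi, q'}(\xi) \right|^2 d\beta.
\end{equation}

Write \( \lambda = \lambda_{\chi, q'} \) and \( P(t) := \int \xi^{-it} \, d\lambda(\xi) \).
We use the following variant of Gallagher's lemma \cite{Gal70}: for every fixed integer \( \nu \geq 1 \),
\begin{equation} \label{eqn: Gallagher}
  \int_{ |\beta| \leq Y / x } \left| \int e(\beta \xi) \, d\lambda(\xi) \right|^2 d\beta \ll \frac1X \int_{-\infty}^\infty | P(t) |^2 \left( 1 + \frac{ |t| }Y \right)^{-2\nu} dt.
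\end{equation}
To prove it, let \( w_1 \) be smooth, supported in \( [\frac14, 4] \) and equal to \(1\) on \( [\frac12, 2] \).
By duality, the left side is the supremum of \( | \int f \, d\lambda |^2 \) over the functions
\[ f(\xi) = w_1\left( \frac\xi X \right) \int_{ |\beta| \leq Y / x } \psi(\beta) e(\beta \xi) \, d\beta \quad \text{with} \quad \int |\psi|^2 \, d\beta = 1. \]
Let \( \tilde f \) be the Mellin transform of \(f\).
Two applications of Plancherel's theorem give, for \( 0 \leq j \leq \nu \),
\[ \int_{-\infty}^\infty | \tilde f(it) |^2 t^{2j} \, dt = 2\pi \int_0^\infty \bigg| \left( \xi \frac d{d\xi} \right)^j f(\xi) \bigg|^2 \, \frac{d\xi}\xi \ll \frac{ Y^{2j} }X. \]
As \( \int f \, d\lambda = \frac1{2\pi} \int \tilde f(it) P(t) \, dt \), the Cauchy--Schwarz inequality yields \eqref{eqn: Gallagher}.

Trivially \( P(t) \ll x^{1 + \eps} \).
Taking \(\nu\) large, we can therefore restrict the integral on the right of \eqref{eqn: Gallagher} to \( |t| \leq Y x^\eta \), with a negligible error.

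\subsection{The zero-density estimate}

Let \( N(\sigma, Y, \chi) \) be the number of zeros \( \varrho \) of \( L(s, \chi) \) with \( \Re \varrho \geq \sigma \) and \( | \Im \varrho | \leq Y \).
The following bound is due to Montgomery \cite[Theorem 12.1]{Mon71} and Huxley \cite{Hux75}.

\begin{thm} \label{thm: zero density}
  For \( q, Y \geq 1 \) and \( \frac12 \leq \sigma \leq 1 \), we have
  \[ \sum_{\chi \bmod q} N(\sigma, Y, \chi) \ll_\eps (qY)^{ \frac{12}5 (1 - \sigma) + \eps }. \]
\end{thm}

Let \( \sigma(\chi, t) \) be the maximum of \( \frac12 \) and the real parts of those zeros \( \varrho \) of \( L(s, \chi) \) which satisfy \( | \Im \varrho - t | \leq 2 x^\eta \).
Then \( \sigma(\chi, t) \leq \Theta \).
The continuous part of \(\lambda\) cancels the residue that arises from Mellin inversion, so that
\[ P(t) = \frac1{2\pi i} \int_{ (\sigma) } Z(s + it; \chi, q') \tilde w(s) X^s \, ds \quad \text{for} \quad \tfrac12 \leq \sigma < 1. \]
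We choose \( \sigma = \sigma(\chi, t) + \eta \).
The range \( | \Im s | > x^\eta \) is negligible by the rapid decay of \( \tilde w \).
In the remaining range \eqref{eqn: bound for Z} and Lemma \ref{lemma: Littlewood} apply, and give
\[ P(t) \ll x^\eps (q')^{-\frac12} X^{ \sigma(\chi, t) }. \]
Consequently \eqref{eqn: after orthogonality} is
\[ \ll x^\eps \sum_{q'' \mid q} \; \sum_{ \chi \bmod q'' } \int_{ |t| \leq Y x^\eta } x^{ 2 \sigma(\chi, t) - 1 } \, dt. \]

On GRH this is \( \mathcal{O}( x^\eps qY ) \).
In general, each zero affects \( \sigma(\chi, t) \) only for \(t\) in an interval of length \( 4 x^\eta \).
Sorting the zeros by their real parts, we obtain from Theorems \ref{thm: zero-free} and \ref{thm: zero density} the bound
\[ x^\eps \Big( qY + \max_{ 1/2 \leq \sigma \leq 7/8 } x^{2\sigma - 1} (qY)^{ \frac{12}5 (1 - \sigma) } \Big). \]
The maximum is attained at an endpoint, and the two endpoints give the two terms of \( \cV(qY) \).
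This proves Lemma \ref{lemma: variance}.

\section{Proof of \eqref{eqn: second estimate}} \label{section: second estimate}

We may assume that \( A_1 \geq N^{1/3} \), so that \( B := N / A_1 \ll x^{2/3} \).
Summing the geometric series over \( a_1 \), we get
\begin{align*}
  S_\bA(\theta) &\ll x^\eps \sum_{ B \leq b < 2^k B } \min\left\{ A_1, \frac1{ \| b \theta \| } \right\} \\
    &\ll x^\eps \sum_J \frac{A_1}J \, \#\left\{ B \leq b < 2^k B : \| b \theta \| \leq \frac J{A_1} \right\},
\end{align*}
where \(J\) runs over the powers of two in \( [1, A_1] \).
If \(b\) is counted here, then \(\theta\) lies within \( J / N \) of a reduced fraction whose denominator \(q\) divides \(b\).
A given \(q\) divides \( \mathcal{O}( B / q ) \) of the numbers \(b\).
Let \( n_{J, R}(\theta) \) be the number of reduced fractions within \( J / N \) of \(\theta\) with \( R \leq q < 2R \).
Then
\[ S_\bA(\theta) \ll x^\eps \sum_{J, R} \frac N{JR} \, n_{J, R}(\theta), \]
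where \(R\) runs over the powers of two in \( [1, 2^k B] \).

If \( n_{J, R} \) does not vanish identically on \( \mathfrak{m} \), then \( 2R > Q \) or \( J / N > Q / x \).
In either case,
\begin{equation} \label{eqn: minor arc condition}
  \frac N{JR} \ll \frac xQ.
\end{equation}
The spacing of the fractions gives \( n_{J, R}(\theta) \ll 1 + R^2 J / N \).
Moreover, since \( K \geq 0 \),
\begin{align*}
  \int_0^1 n_{J, R} K \, d\theta &\leq \sum_{R \leq q < 2R} \int_{ |\beta| \leq J / N } \sum_{a \bmod q} K\left( \frac aq + \beta \right) d\beta \\
    &\ll \frac{JR}N \sum_{R \leq q < 2R} \; \sum_{q \mid g} | \kappa(g) | \ll \frac{JR}N \big( R \kappa(0) + x^\eps \big),
\end{align*}
where we have used the divisor bound for \( g \neq 0 \).
It follows that
\[ \left( \frac N{JR} \right)^2 \int_0^1 n_{J, R}^2 K \, d\theta \ll x^\eps \left( \frac NJ + R^2 \right) \left( \kappa(0) + \frac1R \right). \]
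By \eqref{eqn: minor arc condition} and \( R \ll x^{2/3} \), the right side is
\[ \ll x^\eps \left( x^\frac43 \kappa(0) + \frac xQ + x^\frac23 \right). \]
There are \( \mathcal{O}( (\log x)^2 ) \) pairs \( (J, R) \), and \( Q \leq x^{1/3} \), so \eqref{eqn: second estimate} follows.

\section{Proof of \eqref{eqn: third estimate}} \label{section: third estimate}

Let \( A \in [ N^{1/5}, N^{1/3} ] \) be the product of some of the \( A_i \).
We merge the corresponding variables into one variable \(a\), and the others into one variable \(b\).
We may assume that \( y - \frac12 \) is an integer.
Then Perron's formula, on the line \( \Re s = 1 / \log x \) and truncated at height \( x^{10} \), removes the condition \( ab \leq y \) at the cost of a factor \( \log x \) and a negligible error.
It is thus enough to prove \eqref{eqn: third estimate} with \( S_\bA \) replaced by
\[ S(\theta) := \sum_{ A \leq a < 2^k A } \alpha(a) G(a \theta), \qquad G(\xi) := \sum_{ b < 2^k N / A } \gamma(b) e(b \xi), \]
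where \( \alpha(a), \gamma(b) \ll x^\eps \) are arbitrary complex numbers.

Define
\[ \Phi(\xi) := \sum_{ A \leq a < 2^k A } \frac1a \sum_{j \bmod a} K\left( \frac{\xi + j}a \right). \]
Its Fourier expansion is
\[ \Phi(\xi) = \sum_{ |m| \leq x / A } \phi(m) e(m \xi) \quad \text{with} \quad \phi(m) := \sum_{ A \leq a < 2^k A } \kappa(am), \]
and by the divisor bound,
\begin{equation} \label{eqn: coefficients of Phi}
  0 < \phi(0) \ll A \kappa(0) \quad \text{and} \quad \sum_{m \neq 0} | \phi(m) | \ll x^\eps.
\end{equation}
Fix a smooth and compactly supported function \( v \geq 0 \) with \( v \geq 1 \) on \( [1, 2^k] \), and put
\[ \Psi(\theta) := \sum_{ a \in \mathbb{Z} } v\left( \frac aA \right) \Phi(a \theta). \]
Both \(\Phi\) and \(\Psi\) are non-negative trigonometric polynomials that do not vanish identically, so they are positive outside finite sets.
By the Cauchy--Schwarz inequality,
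\[ \int_\mathfrak{m} | S T | K^\frac12 \, d\theta \leq ( \Sigma_1 \Sigma_2 )^\frac12, \quad \text{where} \quad \Sigma_1 := \int_0^1 \frac{ |S|^2 K }\Psi \, d\theta, \quad \Sigma_2 := \int_\mathfrak{m} |T|^2 \Psi \, d\theta. \]

In the next two subsections we prove that
\begin{align}
  \Sigma_1 &\ll x^\eps \frac NA, \label{eqn: Sigma_1} \\
  \Sigma_2 &\ll x^\eps A \left( x A \kappa(0) + \frac xQ + \cV\left( \frac xA \right) \right). \label{eqn: Sigma_2}
\end{align}
These two bounds imply \eqref{eqn: third estimate}.
Indeed, we have \( N \ll x \) and \( A \ll x^{1/3} \).
Furthermore \( N \cV( x N^{-1/5} ) \) is an increasing function of \(N\), so that by \eqref{eqn: choice of omega},
\[ N \cV\left( \frac xA \right) \leq N \cV\big( x N^{-\frac15} \big) \ll x \cV\big( x^\frac45 \big) \ll x^{2 - \omega} \leq \frac{x^2}Q. \]

\subsection{Estimation of \( \Sigma_1 \)}

For almost all \(\theta\), the Cauchy--Schwarz inequality with the weights \( \Phi(a \theta) \) gives
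\[ | S(\theta) |^2 \ll x^\eps \Psi(\theta) \sum_{ A \leq a < 2^k A } \frac{ | G(a \theta) |^2 }{ \Phi(a \theta) }. \]
For any non-negative measurable function \(f\) of period \(1\), we have
\[ \int_0^1 f(a \theta) K(\theta) \, d\theta = \int_0^1 f(\xi) \, \frac1a \sum_{j \bmod a} K\left( \frac{\xi + j}a \right) d\xi. \]
We apply this to \( f = |G|^2 / \Phi \) and sum over \(a\).
The sum reproduces \(\Phi\), which cancels the denominator, and so
\[ \Sigma_1 \ll x^\eps \int_0^1 \frac{ | G(\xi) |^2 }{ \Phi(\xi) } \, \Phi(\xi) \, d\xi = x^\eps \sum_b | \gamma(b) |^2. \]
This proves \eqref{eqn: Sigma_1}.

\subsection{Estimation of \( \Sigma_2 \)}

Inserting the Fourier expansion of \(\Phi\), we have
\[ \Psi(\theta) = \sum_{ |m| \leq x / A } \phi(m) \sum_{ a \in \mathbb{Z} } v\left( \frac aA \right) e(am \theta). \]
The inner sum is \( \mathcal{O}(A) \), and by Poisson summation it is \( \mathcal{O}( x^{-10} ) \) unless \( \| m \theta \| \leq x^\eta / A \).
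By \eqref{eqn: coefficients of Phi}, the term \( m = 0 \) contributes \( \mathcal{O}( x^{1 + \eps} A^2 \kappa(0) ) \) to \( \Sigma_2 \).
For the other terms, \eqref{eqn: coefficients of Phi} and \eqref{eqn: T on the arcs} show that it suffices to prove
\begin{equation} \label{eqn: progression}
  \int_{ \substack{ \theta \in \mathfrak{m} \\ \| m \theta \| \leq x^\eta / A } } | U(\theta) |^2 \, d\theta \ll x^\eps \left( \frac xQ + \cV\left( \frac xA \right) \right) \quad \text{for} \quad 1 \leq m \leq \frac xA.
\end{equation}

Put \( Y := x^{1 + \eta} / (mA) \), so that \( Y \geq 1 \).
Every \(\theta\) in the domain of integration has the form
\[ \theta = \frac aq + \beta \quad \text{with} \quad q \mid m, \quad (a, q) = 1, \quad |\beta| \leq \frac Yx, \]
and there are \( \mathcal{O}( x^\eps ) \) possible values of \(q\).
For each of them we use
\[ | U(\theta) |^2 \leq 2 \, | U(\theta) - I_q(\beta) |^2 + 2 \, | I_q(\beta) |^2. \]
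As \( qY \leq x^{1 + \eta} / A \), Lemma \ref{lemma: variance} shows that the first term contributes \( \mathcal{O}( x^\eps \cV( x / A ) ) \).

If \( q \leq Q \), then \( \theta \in \mathfrak{m} \) forces \( |\beta| > Q x^{\eta - 1} \), and the second term is negligible by \eqref{eqn: decay of I}.
If \( q > Q \), then by Plancherel's theorem and \eqref{eqn: shape of rho} it contributes
\[ \ll \varphi(q) \int_0^\infty | W(\xi) \rho_{l, q}(\xi) |^2 \, d\xi \ll \frac{ x^{1 + \eps} }q \leq \frac{ x^{1 + \eps} }Q. \]
This establishes \eqref{eqn: progression} and hence \eqref{eqn: Sigma_2}, and the proof of Lemma \ref{lemma: main lemma} is complete.

\end{document}
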